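# The random intersecting family process through and beyond $r=\sqrt n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose $r$-subsets of $[n]$ one at a time, each uniformly among those meeting all earlier ones, until the family is maximal. The typical structure of the final family was known for $r\ll n^{5/12}$. We determine it for $n^{1/3}\ll r\le\sqrt{(1-\varepsilon)n\log\log n}$, and find infinitely many phase transitions, at $r=n^{1/2-1/(k(k+1))}$. We also determine the probability of attaining the Erdős–Ko–Rado bound: up to a factor $1+o(1)$ for $r\le0.4\sqrt{n\log n}$, and on the logarithmic scale for all larger $r$ with $n-2r\to\infty$.

## 1. Introduction

Let $2\le r<n/2$. Choose $E_1,E_2,\dots$ in turn, with $E_{s+1}$ uniform among the $r$-subsets of $[n]$ that meet $E_1,\dots,E_s$. Let $\mathcal F$ be the resulting maximal intersecting family. We allow repetitions; deleting them gives exactly the process of Bohman, Cooper, Frieze, Martin and Ruszinkó [1].

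Let $\mathcal E$ be the event $|\mathcal F|=\binom{n-1}{r-1}$. By the Erdős–Ko–Rado theorem and its equality case, $\mathcal E$ says that all members of $\mathcal F$ share a vertex. The *diversity* of $\mathcal F$ is
$$\gamma=\min_v|\{E\in\mathcal F:v\notin E\}|.$$
Logarithms are natural, and "whp" means with probability tending to 1 as $n\to\infty$.

### Previous results

* The main theorem of [1] says that $\Pr(\mathcal E)\to1/(1+c^3)$ if $r/n^{1/3}\to c\in[0,\infty]$. That paper asks for the structure of $\mathcal F$ when $r\gg n^{1/3}$.
* For $r\sim cn^{1/3}$, Patkós [3] found the limiting probability of a Hilton–Milner family. Bennett, Frieze, Newman and Pegden [4] described $\mathcal F$ in this range up to a vanishing proportion of its members. They also gave bounds on $|\mathcal F|$ for $r\gg\sqrt{n\log n}$.
* Bohman, Frieze, Martin, Ruszinkó and Smyth [2] treated $n^{1/3}\ll r\ll n^{5/12}$. There, whp, $\mathcal F$ consists of a small simple hypergraph $\mathcal S$ and all sets through one vertex that meet every member of $\mathcal S$. They proved $\Pr(\gamma>xr/n^{1/3})\to e^{-x^3/6}$ and gave a formula for $|\mathcal F|$.

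The authors of [2] write that they do not see what the typical structure is for larger $r$. To my knowledge, it has not been determined in any range from $n^{5/12}$ onwards.

### New results

Put
$$p=\frac rn,\qquad \lambda=\frac{r^2}n,\qquad q=1-e^{-\lambda},\qquad L=\log\frac1q .$$
Let $\xi_0,\xi_1,\dots$ be independent exponential variables of mean 1, and define
$$\Xi=\frac nr\sum_{d\ge0}q^d\xi_d,\qquad F(t)=\Pr(\Xi\le t).$$

**Theorem 1.** Fix $\varepsilon\in(0,1)$ and let $n^{1/3}\ll r\le\sqrt{(1-\varepsilon)n\log\log n}$. Then
$$\sup_{t\ge0}\left|\Pr(\gamma>t)-e^{-nF(t)}\right|\to0 .$$
Whp $\mathcal F$ has a unique vertex $v$ of maximum degree, and
$$\mathcal F=\mathcal S\cup\Big\{A\in\tbinom{[n]}r: v\in A,\ A\text{ meets every member of }\mathcal S\Big\},$$
where $\mathcal S$ consists of $\gamma=o(r)$ sets avoiding $v$. Whp these sets are among the first $(1+o(1))\gamma$ chosen, $\mathcal S$ has maximum degree at most $(\log n)/L$, and
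$$|\mathcal F|=q^{(1+o(1))\gamma}\binom{n-1}{r-1}.$$

To make the law of $\gamma$ explicit, let
$$\alpha_k=\frac12-\frac1{k(k+1)},\qquad \theta_k=r^{k-2}n^{-(k-3)/2-1/k}.$$
Thus $\alpha_2,\alpha_3,\alpha_4,\dots=\frac13,\frac5{12},\frac9{20},\dots$.

**Corollary 2.** Fix an integer $k\ge3$ and $c,x>0$.

(a) If $n^{\alpha_{k-1}}\ll r\ll n^{\alpha_k}$, then $\Pr(\gamma>x\theta_k)\to e^{-x^k/k!}$, and whp $\mathcal S$ has maximum degree at most $k-1$.

(b) If $r\sim cn^{\alpha_k}$, then
$$\Pr(\gamma>x\theta_k)\to\exp\Big(-\frac1{k!}\,\mathbb E\,(x-c^{k+1}\xi_0)_+^k\Big).$$

(c) If $c\sqrt n\le r\le\sqrt{(1-\varepsilon)n\log\log n}$, then whp
$$\gamma=(1+o(1))\,\frac n{er}\sqrt{\frac{2\log n}{qL}}\;e^{-\sqrt{2L\log n}} .$$

The case $k=3$ of (a) recovers the limit law of [2]. The next theorem sharpens the main theorem of [1] directly.

**Theorem 3.** Let
$$\kappa=\frac{n-r}r,\qquad \delta=\binom{n-r}r\Big/\binom{n-1}r,\qquad \Pi=n\prod_{d\ge0}\frac1{1+\kappa(1-\delta)^d}.$$

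(a) For all $2\le r<n/2$, we have $\Pr(\mathcal E)\ge\Pi$.

(b) If $r\le0.4\sqrt{n\log n}$, then $\Pr(\mathcal E)\sim\Pi$.

(c) If $r\gg\sqrt n$ and $n-2r\to\infty$, then
$$\log\frac1{\Pr(\mathcal E)}\sim\frac1\delta\int_0^\infty\log(1+\kappa e^{-x})\,dx .$$

For $r\le n^{1/2-\varepsilon}$, part (b) reads
$$\Pr(\mathcal E)\sim\Big[\Big(1+\frac{r^3}n\Big)\Big(1+\frac{r^5}{n^2}\Big)\Big(1+\frac{r^7}{n^3}\Big)\cdots\Big]^{-1}.$$
The limit in [1] comes from the first factor.

**Method.** We show that, early in the process, a vertex of degree $d$ lies in the next set with probability close to
$$w_d=pq^{-d}.$$
The degrees then behave like $n$ independent birth processes, each with explosion time distributed as $\Xi=\sum_d\xi_d/w_d$. The first vertex to explode takes over. This picture is familiar from Rubin's exponential embedding for reinforced urns (see [5]). The last step of Lemma 9 adapts an idea of [2]: a set avoiding $v$ is eliminated by the many available sets disjoint from it.

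## 2. Counting transversals

In this section $p\le1/6$, and $N$ is a positive integer with $N+1<r$. A *list* $H$ is a sequence of at most $N$ subsets of $[n]$, called edges, each of size $r$ or $r-1$. Write $d_H(u)$ for the degree of $u$.

Let $A$ be a uniform $r$-set. Let $Z(H)$ be the probability that $A$ meets every edge of $H$, and let $\mu_H$ be the law of $A$ given this event. Put
$$q_-=\Big(1-\frac{N+1}r\Big)q,\qquad a_d=pq_-^{-d},\qquad \Lambda(H)=\max_{E\in H}\sum_{u\in E,\ d_H(u)\ge2}a_{d_H(u)} .$$
By concavity, $1-e^{-c\lambda}\ge cq$ for $0\le c\le1$, and the reverse inequality holds for $c\ge1$. In particular,
$$\binom{n-r}r\Big/\binom nr\ge\Big(1-\frac r{n-r}\Big)^r\ge e^{-\lambda/(1-2p)}\ge1-(1+3p)q. \tag{1}$$

**Lemma 4.** Let $H$ be a list.

(i) Suppose $\mu_H(A\cap W=\emptyset)>0$. If $u\notin W$, $E\cap W=\emptyset$ and $|E|\le r$, then
$$\mu_H(u\in A\mid A\cap W=\emptyset)\ge\Big(1-\frac Nr\Big)p,$$
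$$\mu_H(A\cap E\ne\emptyset\mid A\cap W=\emptyset)\ge\Big(1-\frac Nr\Big)\frac{|E|}r\,q .$$

(ii) For every $U\subseteq[n]$, we have $\mu_H(U\subseteq A)\le\prod_{u\in U}a_{d_H(u)}$.

(iii) If $H_0$ is obtained by deleting $j$ edges from $H$, then
$$Z(H)\le Z(H_0)\big((1+3p+\Lambda(H))q\big)^j .$$

*Proof.* (i) Take an $r$-set that meets all edges and avoids $W\cup\{u\}$. At most $N$ of its vertices are its only point in some edge. Any other vertex may be replaced by $u$, and each resulting set arises in at most $n-r$ ways. So the conditional odds of $u\in A$ are at least $(r-N)/(n-r)$, which gives the first inequality.

Apply it to the vertices of $E$ in turn, adding each to $W$. The conditional probability of avoiding $E$ is then at most $e^{-c\lambda}$, where $c=(1-N/r)|E|/r$. This gives the second inequality.

For the other parts, suppose $W$ is disjoint from all edges of a list $H'$. The probability that $A$ meets all these edges, given $|A\cap W|=i$, is nonincreasing in $i$. Hence
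$$\mu_{H'}(|A\cap W|\ge i)\le\Pr(|A\cap W|\ge i). \tag{2}$$

(ii) Let $H'$ consist of the edges disjoint from $U$. By (2), $\mu_H(U\subseteq A)\le p^{|U|}Z(H')/Z(H)$. There are at most $\sum_{u\in U}d_H(u)$ other edges. By (i), restoring each multiplies $Z$ by at least $q_-$.

(iii) Restore the deleted edges one at a time. Suppose $E$ is being added to $H'$. By (1) and (2), the $\mu_{H'}$-probability of containing a vertex of $E$ of $H'$-degree zero is at most $(1+3p)q$. Every other $u\in E$ has $1\le d_{H'}(u)\le d_H(u)-1$, so (ii) gives $\mu_{H'}(u\in A)\le qa_{d_H(u)}$. Take a union bound. ∎

## 3. The time scale

Sections 3–6 assume the hypotheses of Theorem 1, with $n$ large. Put
$$K=\frac{\log n}L,\qquad R=\Big(1+\frac1L\Big)\log^2K .$$
Since $q\ge n^{-1/3}$ and $L\ge e^{-\lambda}\ge(\log n)^{\varepsilon-1}$, we have $3\le K\le\log^2n$ and
$$\frac\lambda q\le e^\lambda=\frac1{1-q}\le1+\frac1L\le K. \tag{3}$$

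Call a nonnegative sequence *negligible* if, for each fixed $C$, it is eventually at most $K^{-C}$. Negligible sequences tend to zero. They remain negligible under addition, fixed positive powers, and multiplication by $K^{O(1)}$.

Write
$$\Xi_k=\sum_{d<k}\frac{\xi_d}{w_d},\qquad \Psi_k(t)=\frac{t^k}{k!}\prod_{d<k}w_d,\qquad G(x)=\Pr\Big(\sum_{d\ge0} q^d\xi_d\le x\Big).$$
If $(z_0,\dots,z_{k-1})$ is uniform on the simplex $\{z_d\ge0,\ \sum z_d\le1\}$, then
$$\Pr(\Xi_k\le t)=\Psi_k(t)\,\mathbb E\,e^{-t\sum_{d<k}w_dz_d}. \tag{4}$$
It follows that, for $k\ge2$,
$$\frac14\Psi_k(t)\exp\Big(-\frac{w_{k-1}t}{k(1-q)}\Big)\,G\Big(\frac{w_kt}k\Big)\le F(t)\le\Psi_k(t). \tag{5}$$
For the lower bound, require $\Xi_k\le(1-1/k)t$ and $\Xi-\Xi_k\le t/k$, and use Jensen's inequality in (4).

Fix $M\ge1$ and define $T$ by $nF(T)=M$. Implied constants may depend on fixed parameters such as $M$.

**Lemma 5.** (i) For fixed $C\ge0$, we have $G(K^{-C})\ge e^{-O(R)}$.

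(ii) We have $R=o(\log T)$, and $1/T$, $w_2T$, $T/r$ and $p$ are negligible.

*Proof.* (i) Let $y=K^{-C-2}$. By (3), $y\le K^{-C}(1-\sqrt q)$, so it suffices that $\xi_d\le yq^{-d/2}$ for all $d$. There are $O((1+1/L)\log K)$ indices with $yq^{-d/2}<1$, and each contributes a probability of at least $y/2$. The remaining indices contribute at least
$$\prod_{i\ge0}(1-e^{-1-iL/2})\ge e^{-O(1+1/L)}.$$

(ii) First, $R=o(\log(nq^3))$. Indeed, if $r\le n^{0.45}$, then $R=O(1)$ and $nq^3\to\infty$. Otherwise $nq^3\ge n^{0.6}$ and $R=o(\log n)$.

The upper bound in (5) with $k=3$ gives
$$T^3\ge\frac{q^3}{np^3}=(nq^3)^{1/2}(q/\lambda)^{3/2}\ge(nq^3)^{1/2}K^{-3/2}.$$
As $\log K\le R$, we conclude that $R=o(\log T)$ and that $1/T$ is negligible.

Next let $x=K^{-C}$. By (i),
$$nF(x/w_2)=nG(xq^2)\ge n\Pr(\xi_0\le xq^2/3)\Pr(\xi_1\le xq/3)\,G(x/3)\ge nq^3e^{-O(R)}\to\infty .$$
So eventually $w_2T\le x$. Finally, $p\le w_2T$, and $T/r=w_2Tq^2/\lambda\le w_2T$. ∎

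Choose an integer $D$ such that
$$w_{D-1}\le T^{-1/2}\qquad\text{and}\qquad 1/(w_DT)\text{ is negligible}. \tag{6}$$
The least $D$ with $w_D>T^{-1/2}$ is one choice. Every such choice has $3\le D\le K+1$.

We use Section 2 with $N=\lfloor(1+1/K)T\rfloor$. Then
$$(N/T)^D\le e^2,\qquad \prod_{d\le D}(a_d/w_d)=1+o(1).$$

## 4. Degrees grow at the predicted rates

Let $d_s(u)$ be the degree of $u$ in $(E_1,\dots,E_s)$.

**Lemma 6.** There is a negligible $\eta_0$ such that whp, for every $s\le N$,
$$\sum_{u\in E_i,\ 2\le d_s(u)<D}a_{d_s(u)}\le\eta_0\qquad\text{for all }i\le s. \tag{7}$$

*Proof.* Fix $j$ distinct vertices, and prescribe for each the indices in $[N]$ of the first $k$ edges containing it. Applying Lemma 4(ii) at each step shows that this event has probability at most
$$\Big(\prod_{d<k}a_d\Big)^j. \tag{8}$$
Let $k_0$ be least with $w_{k_0}T\ge1$. Then $3\le k_0\le D$.

*Degrees at least $k_0$.* By (8), the expected number of such vertices at time $N$ is $O(n\Psi_{k_0}(T))$. By (5) and Lemma 5, this is at most $e^{O(R)}=T^{o(1)}$. So whp there are at most $T^{1/4}$ of them. By (6), they contribute at most $2T^{-1/4}$ to (7).

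*Degrees $2\le k<k_0$.* Let $X_{i,k}$ count the vertices $u$ with $d_N(u)\ge k$ for which $E_i$ is among the first $k$ edges through $u$. By (8),
$$\mathbb E\binom{X_{i,k}}j\le\frac{y_k^j}{j!},\qquad\text{where }y_k=\frac{nN^{k-1}}{(k-1)!}\prod_{d<k}a_d .$$
Hence $\Pr(X_{i,k}\ge j)\le2^{-j}$ for integers $j\ge6y_k$. A union bound shows that whp $X_{i,k}\le6y_k+\sqrt T$ for all $i$ and $k$.

In this range $a_k\le(1+o(1))/T$. Also $a_ky_k$ is nonincreasing, since the ratio of consecutive terms is $a_{k+1}N/k\le1$. By (3),
$$a_2y_2=nNa_0a_1a_2=O\big((\lambda/q)w_2T\big)=O(Kw_2T).$$
So these vertices contribute at most $\sum_ka_kX_{i,k}=O(K^2w_2T+KT^{-1/2})$, which is negligible. ∎

Call a time $s\le N$ *light* if (7) holds. Set
$$\eta=\eta_0+3p+\frac{N+1}r+T^{-1/2}+\frac1{w_DT},\qquad \zeta=\sqrt\eta,\qquad m=\lceil\zeta T\rceil .$$
Then $\eta$ and $\zeta$ are negligible, $m\ge T^{3/4}$, and $T+m\le N$. Let $\pi_s(v)$ be the conditional probability that $v\in E_{s+1}$, given $E_1,\dots,E_s$.

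Suppose that $s$ is light and all vertices other than $v$ have degree below $D$. Put $d=d_s(v)$ and $H=(E_i\setminus\{v\})_{i\le s}$. Let $H_0$ consist of those $E_i$ that avoid $v$. Since $\Lambda(H)\le\eta_0$, Lemma 4(iii) gives
$$\Pr(v\notin A,\ A\text{ meets }E_1,\dots,E_s)\le Z(H)\le Z(H_0)((1+\eta)q)^d\le((1+\eta)q)^s. \tag{9}$$
The corresponding probability with $v\in A$ is $Z(H_0)\mu_{H_0}(v\in A)\ge(1-\eta)pZ(H_0)$. Therefore
$$\frac{1-\pi_s(v)}{\pi_s(v)}\le\frac{(1+\eta)^d}{(1-\eta)w_d}. \tag{10}$$

Let $\tau$ be the first time some vertex has degree $D$. Let $\sigma$ be the minimum of $\tau$, $N$ and the first time that is not light. For $d<D$ put $b_d=(1-\zeta)w_d$, so that $b_d\le\eta$. Since $K\eta=o(\zeta)$, (10) and Lemma 4(ii) give
$$(1+2\eta)b_d\le\pi_s(v)\le a_d\le(1+2\zeta)b_d\qquad(s<\sigma,\ d=d_s(v)). \tag{11}$$

Let $Y$ be the Markov chain with $Y_0=0$ that moves from $d<D$ to $d+1$ with probability $b_d$, and otherwise stays put. It is absorbed at $D$.

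**Path comparison.** *For one vertex, or two distinct vertices, the probability that $\sigma\ge s$ and their degrees follow prescribed paths up to time $s$ is at most twice the probability that independent copies of $Y$ follow those paths.*

To prove this for two vertices, consider a step taken before $\sigma$, with chain probabilities $b$ and $b'$. By (11) and Lemma 4(ii):

* both degrees increase with probability at most $(1+2\zeta)^2bb'$;
* only the first increases with probability at most $(1+3\zeta)b(1-b')$, and symmetrically for the second;
* neither increases with probability at most $1-(1+2\eta)(b+b')+(1+2\zeta)^2bb'\le(1-b)(1-b')$.

There are at most $2D$ increases, and $(1+3\zeta)^{2D}\le2$. The one-vertex case follows from (11) in the same way.

## 5. The first explosion

Let $\Theta$ be the absorption time of $Y$. Put $P(t)=\Pr(\Theta\le t)$ and $f(t)=\Pr(\Theta=t)$. Fix $\beta\in(0,1)$.

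**Lemma 7.** Uniformly for $\beta T\le t\le N$ and $t'=t+O(m)$,
$$F(t')\sim P(t')\sim F(t)=O(1/n),\qquad f(t)=O\Big(\frac K{nT}\Big).$$
Moreover, $nF(\beta T)\le2\beta M$.

*Proof.* Let $F_D$ be the distribution function of $\Xi_D$. By (4), $F_D(ct)\le c^DF_D(t)$ for $c\ge1$. Thus $F_D(t')\sim F_D(t)$ and $F_D(N)\le e^2F_D(T)$.

The independent remainder $\Xi-\Xi_D$ has mean $1/((1-q)w_D)\le K\eta T=o(m)$. Hence
$$(1-o(1))F_D(t'-m)\le F(t')\le F_D(t').$$
Also $\Theta$ has the law of $\sum_{d<D}\lceil\xi_d/(-\log(1-b_d))\rceil$, which lies between $\Xi_D$ and $\Xi_D/(1-\zeta)+D$. This proves the statements about $F$ and $P$.

A path with $\Theta=t$ is described by its numbers $g_0,\dots,g_{D-1}$ of idle steps, which sum to $t-D$. Its probability is $\prod_d b_d(1-b_d)^{g_d}$. There are $t-D$ ways to replace one entry by a smaller nonnegative integer. Each increases the probability, and each resulting sequence arises in at most $D$ ways. So $(t-D)f(t)\le DP(t-1)$, which gives $f(t)\le DP(t)/t$.

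Finally, for $z\ge0$,
$$\Pr(\xi_0\le p(\beta T-z))\le\beta p(T-z)_+\le\beta e^{pT}\Pr(\xi_0\le p(T-z)).$$
Average over $z=\Xi-\Xi_1$ and use $pT\le w_2T\to0$. ∎

**Lemma 8.** Uniformly for $\beta T\le t\le N$, we have $\Pr(\tau>t)=e^{-nF(t)}+o(1)$.

*Proof.* We use Lindeberg's replacement method. We may assume that $t$ is an integer. Let $h_s(d)$ be the probability that the chain started at $d$ reaches $D$ within $t-s$ steps. It is nondecreasing in $d$. For $s\le\min(\sigma,t)$, put
$$\Phi_s=\prod_v\big(1-h_s(d_s(v))\big).$$
Then $\Phi_0=(1-P(t))^n=e^{-nF(t)}+o(1)$. By Lemma 6, whp $\Phi_{\min(\sigma,t)}$ equals the indicator of $\tau>t$. So it suffices to show that the total expected drift of $\Phi$ is $o(1)$.

Fix $s<\min(\sigma,t)$ and condition on the first $s$ steps. For a vertex $v$ of degree $d$, write
$$c_v=1-h_{s+1}(d),\qquad \Delta_v=h_{s+1}(d+1)-h_{s+1}(d),\qquad b(v)=b_d .$$
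Then
$$\Phi_{s+1}=\prod_v(c_v-\mathbf 1_{v\in E_{s+1}}\Delta_v),\qquad \Phi_s=\prod_v(c_v-b(v)\Delta_v).$$
For $0\le x_v\le c_v\le1$, the Bonferroni inequalities give
$$0\le\prod_v(c_v-x_v)-\prod_vc_v+\sum_vx_v\prod_{u\ne v}c_u\le\sum_{u<v}x_ux_v .$$
Apply this to both products. With $\Gamma_s=\sum_vb(v)\Delta_v$, (11) and Lemma 4(ii) yield
$$\big|\mathbb E[\Phi_{s+1}\mid E_1,\dots,E_s]-\Phi_s\big|\le2\zeta\Gamma_s+2\Gamma_s^2 .$$

Now $\Gamma_s=\sum_v\varphi(d_s(v))$, where $\varphi=h_s-h_{s+1}$ takes values in $[0,\eta]$. Also $\mathbb E\varphi(Y_s)=P(t)-P(t-1)=f(t)$. Path comparison gives
$$\mathbb E[\Gamma_s\mathbf 1_{s<\sigma}]\le2nf(t),\qquad \mathbb E[\Gamma_s^2\mathbf 1_{s<\sigma}]\le2(nf(t))^2+2\eta nf(t).$$
Since $nf(t)=O(K/T)$, the total drift over $s<t$ is $O(K\zeta+K^2/T)=o(1)$. ∎

## 6. The first vertex takes over

Let $v$ be a vertex of degree $D$ at time $\tau$.

**Lemma 9.** The probability that $\beta T\le\tau\le T$ and one of the following fails is $o(1)$.

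(i) At time $\tau+m$, every vertex other than $v$ has degree below $D$.

(ii) $d_{\tau+m}(v)\ge m/2$.

(iii) Every member of $\mathcal F$ that avoids $v$ has appeared by time $\tau+m$.

*Proof.* By Lemma 6, we may discard the outcomes in which some time up to $N$ is not light.

(i) Fix distinct vertices $u,u'$ and an integer $s\in[\beta T,T]$. Consider the event
$$\sigma=\tau=s,\qquad d_s(u)=D,\qquad d_{s+m}(u')\ge D .$$
Lemma 4(ii) holds at all times up to $N$. So after time $s$, and until it reaches $D$, the degree of $u'$ is dominated by the chain with jump probabilities $a_d$. Every path of that chain is at most $(1+2\zeta)^D\le2$ times as likely as for $Y$.

Combining this with path comparison up to time $s$, the event has probability at most
$$4f(s)\Pr(s\le\Theta\le s+m)=O\Big(\frac{K^2m}{n^2T^2}\Big).$$
The sum over $u,u',s$ is $O(K^2m/T)=o(1)$.

(ii) Consider the times $s\in[\tau,\tau+m)$ at which the hypotheses of (10) hold. For each $d$, the expected number of these with $d_s(v)=d$ and $v\notin E_{s+1}$ is at most the right side of (10). Since $\eta\le L/2$, the sum over $d\ge D$ is at most
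$$\frac2{w_D}\sum_{j\ge0}e^{-jL/2}=O(K\eta T)=o(m).$$
Markov's inequality and (i) give (ii).

(iii) Condition on a history up to a light time $s=\tau+m$ that satisfies (i) and (ii). Let $\mathcal S$ be the list of edges so far that avoid $v$, and let $g$ be its length.

Call an $r$-set $B$ a *rival* if $v\notin B$, $B\notin\mathcal S$, and $B$ meets $E_1,\dots,E_s$. By (9), there are at most $\binom nr((1+\eta)q)^s$ rivals.

For a rival $B$, let $\mathcal N_B$ be the family of $r$-sets that contain $v$, avoid $B$, and meet every member of $\mathcal S$. By (1) and (3), $\Pr(A\cap B=\emptyset)\ge K^{-2}$. Apply Lemma 4(i) with $W=B$, first to the sets $E\setminus B$ for $E\in\mathcal S$ in turn, and then to $v$. This gives
$$|\mathcal N_B|\ge\binom nrK^{-2}(1-\eta)p\,((1-\eta)q)^g\prod_{E\in\mathcal S}\Big(1-\frac{|E\cap B|}r\Big).$$
We have $1-x\ge r^{-2x}$ for $0\le x\le1-1/r$. By (i), $\sum_{E\in\mathcal S}|E\cap B|\le r(D-1)\le rK$. Hence
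$$|\mathcal N_B|\ge\binom nrn^{-3K}((1-\eta)q)^g .$$

Until some rival is chosen, every member of $\mathcal N_B$ remains available. At each such step it is therefore at least as likely to be chosen as $B$. Choosing any member of $\mathcal N_B$ excludes $B$ forever. By considering the first time that a rival or a member of $\mathcal N_B$ is chosen, we see that $B$ is the first rival chosen with probability at most $1/|\mathcal N_B|$.

Since $s-g\ge m/2$, the probability that any rival is ever chosen is at most
$$n^{3K}e^{3\eta N}q^{m/2}\le\exp\big(-L(m/2-3K^2-3K\eta N)\big).$$
This is $o(1)$, because $K^2+K\eta N=o(m)$ and $Lm\ge m/K\to\infty$. ∎

**Proof of Theorem 1.** For any list and any distinct vertices $u,u'$, at least
$$\binom{n-N-2}{r-N-1}\ge n^2 \tag{12}$$
$r$-sets contain $u$, avoid $u'$, and meet all edges. To see this, fix an $(N+1)$-set with these properties and extend it. In particular, $E_1,\dots,E_N$ are whp distinct.

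By Lemmas 6–9, outside an event of probability at most $e^{-M}+2\beta M+o(1)$, the following hold: these sets are distinct, all times up to $N$ are light, $\tau\in[\beta T,T]$, and the conclusions of Lemma 9 are true.

On this event, maximality gives the stated description of $\mathcal F$, with
$$\tau-D\le|\mathcal S|\le\tau+m\le N=o(r).$$
By (12), more than $N$ members of $\mathcal F$ avoid any given vertex other than $v$. So $v$ is the unique vertex of maximum degree, and $\gamma=|\mathcal S|$. The family $\mathcal S$ appears by time $\tau+m=(1+o(1))\gamma$, and its maximum degree is at most $D-1\le K$.

The number of members through $v$ is $\binom nrZ(\mathcal S)\mu_{\mathcal S}(v\in A)$. By Lemma 4, this equals $\binom{n-1}{r-1}q^\gamma e^{O(\eta\gamma)}$, and by (12) it exceeds $\gamma$. As $\eta=o(L)$ and $L\gamma\to\infty$, the formula for $|\mathcal F|$ follows.

Finally, $|\gamma-\tau|\le m$ on this event. Lemmas 7 and 8, applied with $\beta/2$, give
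$$|\Pr(\gamma>t)-e^{-nF(t)}|\le e^{-M}+2\beta M+o(1)\qquad(\beta T\le t\le T).$$
By monotonicity, twice this bound holds for all $t\ge0$. Take $\beta=M^{-2}$ and let $M$ be arbitrarily large. ∎

**Proof of Corollary 2.** In (a) and (b) we have $q\sim r^2/n\to0$. Direct calculation gives
$$n\theta_k^k\prod_{d<k}w_d\to1,\qquad w_{k-1}\theta_k\sim(n^{\alpha_{k-1}}/r)^{k-1}\to0,\qquad w_k\theta_k\sim(n^{\alpha_k}/r)^{k+1}.$$
By (4), $n\Pr(\Xi_k\le y\theta_k)\to y^k/k!$ uniformly for bounded $y\ge0$. The independent variable $(\Xi-\Xi_k)/\theta_k$ tends in distribution to $0$ in (a), and to $c^{k+1}\xi_0$ in (b). Both limit laws follow from Theorem 1.

In (a), $K$ is bounded and $T\asymp\theta_k$, so $D=k$ satisfies (6). This gives the degree bound.

In (c), $L=O(1)$. Now take $k=\lceil\sqrt{2K}\rceil$ and define $t_0$ by $n\Psi_k(t_0)=1$. Stirling's formula gives
$$\log(pt_0)=\frac{\log k!}k-\frac{(k-1)L}2-\frac{\log n}k=\log\frac ke+\frac L2-\sqrt{2L\log n}+o(1).$$
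So $t_0$ is asymptotic to the claimed value of $\gamma$, and $w_kt_0\asymp k$. For fixed $x\in(0,1)$, (5) and Lemma 5(i) give
$$nF((1-x)t_0)\le(1-x)^k,\qquad nF((1+x)t_0)\ge(1+x)^ke^{-O(R)}.$$
Since $L\log n\ge(\log n)^\varepsilon$, we have $R=o(k)$. The two bounds therefore tend to $0$ and $\infty$, and Theorem 1 applies. ∎

## 7. Proof of Theorem 3

This section does not use Sections 3–6 or their notation.

Fix a vertex $v$, and put $V=[n]\setminus\{v\}$ and $\rho=1-\delta$. Let $A_1,A_2,\dots$ be independent uniform $r$-sets containing $v$. Let $Q_d$ be the proportion of $r$-subsets of $V$ that meet $A_1,\dots,A_d$. Then $\mathbb EQ_d=\rho^d$.

After the history $A_1,\dots,A_d$, the process has exactly $\binom{n-1}{r-1}(1+\kappa Q_d)$ available sets. Summing over all histories through $v$, and then over the $n$ vertices, gives the identity
$$\Pr(\mathcal E)=n\,\mathbb Ee^{-\Sigma},\qquad\text{where }\Sigma=\sum_{d\ge0}\log(1+\kappa Q_d). \tag{13}$$

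### Part (a)

Jensen's inequality gives both $\mathbb Ee^{-\Sigma}\ge e^{-\mathbb E\Sigma}$ and $\mathbb E\log(1+\kappa Q_d)\le\log(1+\kappa\rho^d)$. Substitute these in (13).

### Part (b)

Suppose $r\le n^{0.3}$. Then $\rho\sim r(r-1)/n$, so
$$\frac n{1+\kappa}=r,\qquad 1+\kappa\rho\sim r,\qquad \sum_{d\ge2}\kappa\rho^d=O(r^3/n).$$
Hence $\Pi\to1$, and (a) finishes this case.

Otherwise let $N=\lceil3(\log n)/\delta\rceil$. By (1), $\delta\ge e^{-\lambda/(1-2p)}$. So $N=O(\log n)$ if $r\le\sqrt n$, and $N\le n^{0.162}$ throughout the range. Thus $N^3/r+N^2p\to0$.

For $d\le N$, Lemma 4(i) with $W=\{v\}$ gives $Q_d\ge q_-^d$. Since $\rho\le(1+3p)q$ by (1),
$$Q_d\ge\rho^d\exp\big(-O(N^2/r+Np)\big).$$
Also $\sum_{d>N}\kappa\rho^d\le n^{-2}/\delta\to0$. Therefore, for every outcome,
$$\Sigma\ge\sum_{d\ge0}\log(1+\kappa\rho^d)-o(1).$$
By (13), $\Pr(\mathcal E)\le(1+o(1))\Pi$.

### Part (c)

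For a random subset $C$ of fixed size in a finite set, let $\operatorname{KL}(C)$ be the relative entropy of its law with respect to the uniform law. We use the following known inequality. It is the uniform case of the entropy contraction of Cryan, Guo and Mousa [6, Lemma 11], iterated.

*If $C$ is a random $k$-subset and $C'$ is a uniformly chosen $j$-subset of $C$, then*
$$\operatorname{KL}(C')\le\frac jk\operatorname{KL}(C). \tag{14}$$

Let $I=\int_0^\infty\log(1+\kappa e^{-x})\,dx$ and $\ell=\log(n/r)$. Then $I\asymp\ell^2$, and $I\sim\ell^2/2$ if $r=o(n)$. We have $\delta\le2e^{-\lambda}\to0$. Considering $r\le n^{0.9}$ and $r>n^{0.9}$ separately shows that $\log n=o(I/\delta)$.

Since $\rho^d\le e^{-\delta d}$, part (a) gives $\log(1/\Pr(\mathcal E))\le\ell+I/\delta$. By (13), it remains to prove
$$\mathbb Ee^{-\Sigma}\le\exp\big(-(1-o(1))I/\delta\big). \tag{15}$$
Passing to subsequences, we may assume that $r=o(n)$ or that $r\ge cn$ for a constant $c>0$.

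**Case 1: $r=o(n)$.** Let $\mathcal O\subseteq\binom Vr$ have density $y$. For an $(n-r)$-set $C\subseteq V$, let $x(C)$ be the proportion of its $r$-subsets that lie in $\mathcal O$. We claim that, for uniform $C$ and $z\ge0$,
$$\log\mathbb Ee^{\kappa zx(C)}\le\kappa y(e^z-1). \tag{16}$$
Let $\tilde C$ have law proportional to $e^{\kappa zx(\cdot)}$, and let $C'$ be a uniform $r$-subset of $\tilde C$. By (14) and the Gibbs variational inequality, the left side of (16) equals
$$\kappa z\Pr(C'\in\mathcal O)-\operatorname{KL}(\tilde C)\le\kappa\big(z\Pr(C'\in\mathcal O)-\operatorname{KL}(C')\big)\le\kappa\log\big(1+y(e^z-1)\big).$$
This proves (16).

Put $u_d=-\log\max(Q_d,\ell^5/\kappa)$, so that $u_0=0$ and $0\le u_d\le\ell$. Condition on $A_1,\dots,A_d$. If $Q_d\le\ell^5/\kappa$, then $u_{d+1}=u_d$.

Otherwise, let $\mathcal O$ be the family counted by $Q_d$. Then $Q_{d+1}=Q_d(1-\delta\chi)$, where $\chi=x([n]\setminus A_{d+1})/Q_d$. Taking $z=\ell^4/(\kappa Q_d)\le1/\ell$ in (16) gives
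$$\mathbb Ee^{\ell^4\chi}\le e^{\ell^4+\ell^3}.$$

Fix $a>0$. If $\chi\le1+a$, then $u_{d+1}-u_d\le(1+2a)\delta$. In all cases,
$$u_{d+1}-u_d\le\min(\ell,-\log(1-\delta\chi))\le2\ell\delta\chi .$$
Thus, conditionally,
$$\mathbb Ee^{\ell^2(u_{d+1}-u_d)/\delta}\le e^{(1+2a)\ell^2}+e^{-(1+a)(\ell^4-2\ell^3)}e^{\ell^4+\ell^3}\le e^{(1+3a)\ell^2}.$$
So $\exp\big(\ell^2(u_d/\delta-(1+3a)d)\big)$ is a nonnegative supermartingale starting at 1. By the maximal inequality, with probability at least $1-e^{-\ell^2/\delta}$ we have $u_d\le1+(1+3a)\delta d$ for all $d$.

On this event, $\log(\kappa Q_d)\ge\log\kappa-1-(1+3a)\delta d$ whenever the right side exceeds $5\log\ell$. Summing over these $d$ gives
$$\Sigma\ge(1-o(1))\frac{\ell^2}{2(1+3a)\delta}.$$
As $a$ is arbitrary, (15) follows.

**Case 2: $r\ge cn$.** Let $j=\lfloor\sqrt{n-2r}\rfloor$, which tends to infinity. Generate $A_i=\{v\}\cup C_i\cup J_i$ in two stages. First choose a uniform $(r-1-j)$-set $C_i\subseteq V$, and then a uniform $j$-set $J_i\subseteq V\setminus C_i$. Condition on all the $C_i$; the estimates below are uniform in them. Fix $X>1$ and let $d\le X/\delta$.

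For $B\in\binom Vr$, let $g_i(B)=\Pr(B\cap A_i=\emptyset\mid C_i)$. Then $g_i(B)\le(1-c)^j=o(1)$, and the average of $g_i$ over $B$ is $\delta$. By Jensen's inequality, the conditional mean of $Q_d$ is
$$\operatorname{avg}_B\prod_{i\le d}(1-g_i(B))\ge e^{-(1+o(1))\delta d}. \tag{17}$$

Expose $J_1,\dots,J_d$ in order. The $i$th increment of the Doob martingale of $Q_d$ is $-\delta(x(J_i)-\bar x)$, defined as follows. On $r$-subsets of $V\setminus C_i$, put
$$\phi(B)=\prod_{l<i}\mathbf 1_{B\cap A_l\ne\emptyset}\prod_{i<l\le d}(1-g_l(B))\in[0,1].$$
Then $\bar x$ is the average of $\phi$, and $x(J)$ is its average over the sets disjoint from $J$.

If $\bar x=0$, the increment vanishes. Otherwise choose $B$ with probability proportional to $\phi(B)$. Its complement in $V\setminus C_i$ has size $n-2r+j\ge j^2$ and relative entropy at most $\log(1/\bar x)$. A uniform $j$-subset of this complement has density $x(J)/\bar x$ with respect to the uniform law. By (14) and Pinsker's inequality,
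$$\mathbb E|x(J_i)-\bar x|\le\bar x\sqrt{\tfrac2j\log(1/\bar x)}\le\sqrt{2/j}=o(1).$$

Also $|x(J_i)-\bar x|\le1$. So for each fixed $z>0$, the conditional expectation of $e^{z(x(J_i)-\bar x)}$ is $1+o(1)$, uniformly over histories. Together with (17), Markov's inequality gives
$$\Pr\big(Q_d<e^{-\delta d}-2/X\big)\le e^{-z/(X\delta)}(1+o(1))^d=\exp\Big(-\frac{z/X-o(1)}\delta\Big).$$
Here $I$ is bounded and $z$ is arbitrary. A union bound therefore shows that, outside an event of probability at most $e^{-2I/\delta}$, we have $Q_d\ge e^{-\delta d}-2/X$ for all $d\le X/\delta$. In that case
$$\delta\Sigma\ge\int_0^X\log\big(1+\kappa(e^{-x}-2/X)_+\big)\,dx .$$
As $X\to\infty$, the integral tends to $I$, uniformly for bounded $\kappa$. This proves (15) and completes the proof of Theorem 3. ∎

The typical structure of $\mathcal F$ for $r\ge\sqrt{n\log\log n}$ is not determined here, and Theorem 3(c) does not cover bounded $n-2r$.
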